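\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Recovery of a time-dependent potential]{Recovery of a time-dependent
potential on a Riemannian manifold without Carleman estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold with boundary. Kian and Oksanen
proved that restricted Cauchy data for the wave equation determine a potential
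$q\in L^\infty((0,T)\times M)$ when $M$ is simple, and that partial data on
the lateral boundary suffice when $M$ lies in a conformal cylinder with simple
cross-section. We give one short proof of all their uniqueness theorems, valid
for every $T>0$. It uses real exponential solutions, whose remainders are
controlled by the ordinary energy identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $d\geq2$,
with boundary $\p M$ and outward unit normal $\nu$. For $T>0$ and a positive
function $a\in C^\infty(M)$, we write
\[
Q=(0,T)\times M,\qquad \Sigma=(0,T)\times\p M,\qquad
\Box_{a,g}=a^{-1}\p_t^2-\Delta_g,\qquad \Box=\Box_{1,g}.
\]
To a real or complex potential $q\in L^\infty(Q)$ and closed sets
$U,V\subset\p M$ we associate the data
\begin{align*}
\mathcal C_q(U,V)=\big\{&(u|_\Sigma,\ \p_tu|_{t=0},\
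\p_\nu u|_{(0,T)\times V},\ u|_{t=T}):\ u\in L^2(Q),\\
&\ (\Box_{a,g}+q)u=0,\quad u|_{t=0}=0,\quad
\supp(u|_\Sigma)\subset[0,T]\times U\big\}.
\end{align*}
The traces are distributions, see Section~\ref{sec_direct}. The problem is to
determine $q$ from $\mathcal C_q(U,V)$.

\subsection{Motivations}
In physical terms, a medium that changes in time is excited through the
initial velocity and through $U$, and is observed on $V$ and at the final time.
Some data at $t=0$ and $t=T$ are needed because waves travel at finite speed.
Mathematically, the problem is a Lorentzian counterpart of the Calder\'on
problem in the cylindrical geometries of \cite{DKSU}, and its partial data
version has been treated with the Carleman estimate method of the elliptic
theory. Our aim is to show that causality can take the place of that method.

\subsection{Previous literature}
For the Euclidean metric, time-dependent potentials were recovered by Stefanov
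\cite{St}, Ramm and Sj\"ostrand \cite{RS} and Isakov \cite{I}. Kian
\cite{Ki1,Ki2} obtained partial data results from Carleman estimates and
solutions behaving like $e^{\pm\sigma(t+x\cdot\omega)}$, with the unit vector
$\omega$ close to a fixed direction.

The theorems below are due to Kian and Oksanen \cite{KO}, who argue in two
different ways. With full lateral data, they use oscillating solutions and the
attenuated geodesic ray transform. With partial lateral data, they prove a
Carleman estimate with boundary terms. One family of solutions is obtained from
it by duality, and another from an eigenfunction expansion and fundamental
solutions of constant coefficient operators. The Carleman estimate is then
applied again to bound the unmeasured boundary terms.

Later work has mostly widened the class of geometries. Feizmohammadi,
Ilmavirta, Kian and Oksanen \cite{FIKO} combined Gaussian beams with an
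inversion of the light ray transform. Liu, Saksala and Yan \cite{LSY} allowed
non-simple cross-sections in the partial data theorem, for continuous
potentials that agree on the boundary; their proof also rests on Carleman
estimates. For smooth potentials and full boundary data, more general
Lorentzian manifolds are treated in \cite{AFO} and, using progressive waves and
a Carleman estimate, in \cite{FO}. We do not address these extensions.

\subsection{Main results}
\begin{defn}
A compact Riemannian manifold with boundary is called simple when it has
strictly convex boundary, is simply connected and is free of conjugate points.
\end{defn}

\begin{thm}\label{t1}
Let $(M,g)$ be simple, $a=1$, $T>0$ and $q_1,q_2\in L^\infty(Q)$. If
$\mathcal C_{q_1}(\p M,\p M)=\mathcal C_{q_2}(\p M,\p M)$, then $q_1=q_2$.
\end{thm}

This is \cite[Theorem 1.3]{KO} without the hypothesis $T>\mathrm{Diam}(M)$.
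It therefore contains \cite[Theorem 1.2]{KO}, where $T$ is arbitrary but
$\p_tu|_{t=T}$ is measured as well. The next result is
\cite[Theorem 1.4]{KO}.

\begin{thm}\label{t2}
Let $(M_0,g')$ be a simple manifold of dimension $d-1\geq2$, let
$M\subset\R\times\inte M_0$ be a compact domain with smooth boundary, and let
$g=a(dx_1^2+g')$. Let $U$ and $V$ be closed neighborhoods in $\p M$ of
$\{\p_\nu x_1\geq0\}$ and $\{\p_\nu x_1\leq0\}$, respectively. Let $T>0$ and
$q_1,q_2\in L^\infty(Q)$. If $\mathcal C_{q_1}(U,V)=\mathcal C_{q_2}(U,V)$,
then $q_1=q_2$.
\end{thm}

\subsection{Remarks about the proofs}
We use solutions of size $e^{\pm\sigma(t-\psi(x))}$, where $\psi$ is real and
$|\nabla\psi|=1$. The level sets of $t-\psi$ are lightlike. For this reason the
usual solution operator of the initial boundary value problem has norm
$O(\sigma^{-1})$ in the corresponding weighted $L^2$ space, and it produces
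remainders with zero initial and Dirichlet data. By contrast, the weights
$\beta t+x_1$, $\beta<1$, used in \cite{KO} have timelike level sets.

The principal term is made to vanish at $t=0$, and on the inaccessible part of
the boundary, by two explicit factors that tend to $1$ in the interior. They
cause an error $O(\sigma^{1/2})$, which the gain $\sigma^{-1}$ absorbs. Time
reversal gives the second solution, and no boundary term is left in Green's
formula.

The new point is this combination of a curved lightlike weight with the causal
solution operator. The other ideas have precedents. The energy computation is
the classical one behind finite speed of propagation, and our phases are curved
versions of those in \cite{Ki1,Ki2}. Kenig, Sj\"ostrand and Uhlmann \cite{KSU}
subtract a reflected term that decays away from the boundary, and Kenig and
Salo \cite{KS} impose boundary conditions on both solutions; in those works
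this is combined with Carleman estimates. The reflection at $t=0$, the
amplitudes in polar coordinates and the conformal reduction are as in
\cite{KO}, the last two going back to \cite{DKSU}. Our final argument with
moments is the Taylor expansion at zero frequency of \cite{DKLS,FIKO}, written
without the Fourier transform.

No result of \cite{KO} is used. We quote standard facts on the wave equation
without potential and on simple manifolds, including the injectivity of the
unattenuated geodesic ray transform (Theorem~\ref{ray}). The proofs in
\cite{KO} rely on these as well.

\subsection{Outline}
Section~\ref{sec_direct} collects what we need about the direct problem. The
energy estimate is proved in Section~\ref{sec_energy} and the solutions are
built in Section~\ref{sec_go}. Both theorems are proved in
Section~\ref{sec_proof}. We take $a=1$ throughout; Section~\ref{sec_phase}
reduces Theorem~\ref{t2} to this case.

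\section{The direct problem}\label{sec_direct}

Integrals are taken with respect to the Riemannian measures. We fix
$\rho\in C^\infty(M)$, positive in $\inte M$ and equal to the distance to
$\p M$ near $\p M$.

For $F\in L^2(Q)$, the problem
\begin{equation}\label{ibvp}
\Box w=F,\qquad w|_\Sigma=0,\qquad w|_{t=0}=\p_tw|_{t=0}=0
\end{equation}
has a unique solution $w=GF$ in
$\mathcal H=C([0,T];H^1(M))\cap C^1([0,T];L^2(M))$. The map
$F\mapsto(w,\p_\nu w)$ is bounded from $L^2(Q)$ to
$\mathcal H\times L^2(\Sigma)$, and $w\in C^\infty(\overline Q)$ when
$F\in C_0^\infty(\inte Q)$. See \cite[Theorem 2.1]{LLT} and
\cite[Section 24.1]{Ho}. We denote by $G'$ the analogous operator with zero
Cauchy data at $t=T$.

Let $w=GF$ and $u=v+G'H$, where $F,H\in L^2(Q)$, $v\in C^\infty(\overline Q)$
and $v|_{t=T}=0$. Then
\begin{equation}\label{green}
\int_Q(u\,\Box w-w\,\Box u)
=-\int_M(w\,\p_tv)|_{t=T}-\int_\Sigma v\,\p_\nu w.
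\end{equation}
Indeed, this is Green's formula when $F,H\in C_0^\infty(\inte Q)$, and both
sides are continuous in $F$ and $H$.

The data sets involve solutions that are merely in $L^2(Q)$. If
$w,\Box w\in L^2(Q)$, then $w$ and its normal derivative have distributional
traces on the three open faces of $Q$, and Green's formula holds against
smooth functions that vanish near the edges $\{0,T\}\times\p M$. This follows
from partial hypoellipticity at a non-characteristic boundary
\cite[Theorems B.2.7 and B.2.9]{Ho}. The next lemma is standard, and we prove
it only to show that the edges cause no harm.

\begin{lem}\label{l_unique}
If $w,F\in L^2(Q)$ satisfy \eqref{ibvp}, then $w=GF$.
\end{lem}

\begin{proof}
Subtracting $GF$, we may assume that $F=0$. Let $H\in C_0^\infty(\inte Q)$ and
$v=G'H$, so that $v$ is smooth and vanishes on $\Sigma$ and near $t=T$. Put
$\chi_\varepsilon=\chi((t+\rho)/\varepsilon)$, where
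$\chi\in C_0^\infty(-1,1)$ equals $1$ near $0$. Green's formula for $w$ and
$(1-\chi_\varepsilon)v$ gives $\int_QwH=\int_Qw\,\Box(\chi_\varepsilon v)$.
Since $v=O(\rho)$, the function $\Box(\chi_\varepsilon v)$ is
$O(\varepsilon^{-1})$. It is supported in
$Q_\varepsilon=\{t+\rho<\varepsilon\}$, which has measure $O(\varepsilon^2)$.
Hence $|\int_QwH|\leq C\norm{w}_{L^2(Q_\varepsilon)}\to0$ as
$\varepsilon\to0$, and $w=0$.
\end{proof}

\section{Energy estimate}\label{sec_energy}

From now on $\psi\in C^\infty(M)$ is a real function with $|\nabla\psi|=1$.
For $\sigma>0$ we write
\[
\varphi(t,x)=t-\psi(x),\qquad
\norm{F}_\sigma=\norm{e^{-\sigma\varphi}F}_{L^2(Q)}.
\]

\begin{lem}\label{l_energy}
For all $F\in L^2(Q)$ we have
$\norm{GF}_\sigma\leq2T\sigma^{-1}\norm{F}_\sigma$.
\end{lem}

\begin{proof}
It suffices to consider real $F\in C_0^\infty(\inte Q)$. Let $w=GF$ and
$E(t)=\int_Me^{-2\sigma\varphi}(|\p_tw|^2+|\nabla w|^2)$. Integrating by parts
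in $x$, and using $\p_tw|_\Sigma=0$ and $|\nabla\psi|=1$, we find
\[
E'(t)=2\int_Me^{-2\sigma\varphi}
\big(F\,\p_tw-\sigma|\nabla w+(\p_tw)\nabla\psi|^2\big).
\]
As $E(0)=0$, it follows that $E(t)\leq2\norm F_\sigma\norm{\p_tw}_\sigma$.
Integration over $(0,T)$ gives $\norm{\p_tw}_\sigma\leq2T\norm F_\sigma$.
Finally $\sigma\norm w_\sigma\leq\norm{\p_tw}_\sigma$, because $w|_{t=0}=0$
implies
\[
0\leq\int_Q\p_t(e^{-2\sigma\varphi}w^2)
\leq2\norm w_\sigma\norm{\p_tw}_\sigma-2\sigma\norm w_\sigma^2.\qedhere
\]
\end{proof}

\section{Geometric optics solutions}\label{sec_go}

We call $A\in C^\infty(\overline Q)$ an \emph{amplitude} if it solves the
transport equation
\begin{equation}\label{transport}
2\p_tA+2\langle\nabla\psi,\nabla A\rangle+(\Delta_g\psi)A=0.
\end{equation}
Taking interiors in $\p M$, we assume that
\begin{equation}\label{faces}
\{\p_\nu\psi\leq0\}\subset\inte U,\qquad
\{\p_\nu\psi\geq0\}\subset\inte V.
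\end{equation}

\begin{lem}\label{l_go}
Let $q\in L^\infty(Q)$ and let $A$ be an amplitude. For large $\sigma$, the
equation $(\Box+q)u=0$ has solutions of the following two kinds, each with
$v\in C^\infty(\overline Q)$ and $H\in L^2(Q)$.
\begin{itemize}
\item[(i)] $u=v+GH$, where $v$ vanishes for $t=0$ and for
$x\in\p M\setminus\inte U$, and $e^{-\sigma\varphi}u\to A$ in $L^2(Q)$ as
$\sigma\to\infty$.
\item[(ii)] $u=v+G'H$, where $v$ vanishes for $t=T$ and for
$x\in\p M\setminus\inte V$, and $e^{\sigma\varphi}u\to A$ in $L^2(Q)$ as
$\sigma\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
On the compact set $\p M\setminus\inte U$ we have $\p_\nu\psi>0$. We can
therefore choose $\eta\in C^\infty(M)$ equal to $1$ on this set, and a positive
$\kappa\in C^\infty(M)$ equal to $2\p_\nu\psi$ on $\p M\cap\supp\eta$. (If
$U=\p M$, simply take $\eta=0$.) Let $\ell=\kappa\rho$. On $\p M$ we have
$\nabla\ell=-\kappa\nu$, and so
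$1-|\nabla(\psi+\ell)|^2=\kappa(2\p_\nu\psi-\kappa)$ there. A smooth function
vanishing on $\p M$ is $O(\ell)$, whence
\begin{equation}\label{mirror}
\eta\,\big(1-|\nabla(\psi+\ell)|^2\big)=O(\ell)\quad\text{on }M.
\end{equation}
The function
\[
v=e^{\sigma\varphi}(1-e^{-2\sigma t})(1-\eta e^{-\sigma\ell})A
=(e^{\sigma t}-e^{-\sigma t})
\big(e^{-\sigma\psi}-\eta e^{-\sigma(\psi+\ell)}\big)A
\]
vanishes where (i) requires, and $e^{-\sigma\varphi}v\to A$ in $L^2(Q)$.

Up to signs, $v$ is a sum of four terms $e^{\sigma(\pm t-f)}B$, with $(f,B)$
equal to $(\psi,A)$ or $(\psi+\ell,\eta A)$. For each of them,
\begin{align*}
e^{-\sigma(\pm t-f)}(\Box+q)\big(e^{\sigma(\pm t-f)}B\big)
={}&\sigma^2(1-|\nabla f|^2)B\\
&+\sigma\big(\pm2\p_tB+2\langle\nabla f,\nabla B\rangle+(\Delta_gf)B\big)
+(\Box+q)B.
\end{align*}
Consider their contributions to $e^{-\sigma\varphi}(\Box+q)v$ for
$\sigma\geq1$. The phase $t-\psi$ contributes $O(1)$, by \eqref{transport}. The
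phase $-t-\psi$ contributes $O(\sigma e^{-2\sigma t})$. By \eqref{mirror}, the
other two contribute
$O((\sigma^2\ell+\sigma)e^{-\sigma\ell})=O(\sigma e^{-\sigma\ell/2})$. Both
$e^{-2\sigma t}$ and $e^{-\sigma\ell/2}$ have norm $O(\sigma^{-1/2})$ in
$L^2(Q)$, and therefore
\[
\norm{(\Box+q)v}_\sigma=O(\sigma^{1/2}).
\]
By Lemma~\ref{l_energy}, the operator $qG$ has norm at most $1/2$ with respect
to $\norm{\cdot}_\sigma$ once $\sigma\geq4T\norm q_{L^\infty}$. A Neumann series
then solves $H+qGH=-(\Box+q)v$ with $\norm H_\sigma=O(\sigma^{1/2})$. Thus
$u=v+GH$ solves $(\Box+q)u=0$, and $\norm{GH}_\sigma=O(\sigma^{-1/2})$. This
proves (i).

For (ii), apply (i) with $\psi,A,q,U$ replaced by $-\psi$, $A(T-t,x)$,
$q(T-t,x)$, $V$. If $\tilde u$ is the resulting solution, take
$u(t,x)=e^{-\sigma T}\tilde u(T-t,x)$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec_proof}

We set $q=q_2-q_1$ in $Q$ and $q=0$ elsewhere.

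\subsection{An integral identity}
\begin{prop}\label{p_identity}
Suppose that \eqref{faces} holds and that
$\mathcal C_{q_1}(U,V)=\mathcal C_{q_2}(U,V)$. Then $\int_QqA_1A_2=0$ for all
amplitudes $A_1$ and $A_2$.
\end{prop}

\begin{proof}
Let $u_2$ be given by Lemma~\ref{l_go}(i) for $(q_2,A_2)$, and $u_1=v+G'H$ by
Lemma~\ref{l_go}(ii) for $(q_1,A_1)$. The four traces of $u_2$ form an element
of $\mathcal C_{q_2}(U,V)$. Hence they are also the traces of some
$\tilde u\in L^2(Q)$ with $(\Box+q_1)\tilde u=0$ and $\tilde u|_{t=0}=0$. The
difference $w=\tilde u-u_2$ satisfies \eqref{ibvp} with
$F=qu_2-q_1w\in L^2(Q)$, so $w=GF$ by Lemma~\ref{l_unique}.

Moreover, $w|_{t=T}=0$ and $\p_\nu w=0$ on $(0,T)\times\inte V$, while $v=0$ on
the rest of $\Sigma$. The right-hand side of \eqref{green} thus vanishes, and
\[
0=\int_Q(u_1\Box w-w\,\Box u_1)=\int_Qq\,u_1u_2
=\int_Qq\,(e^{\sigma\varphi}u_1)(e^{-\sigma\varphi}u_2).
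\]
We conclude by letting $\sigma\to\infty$.
\end{proof}

\subsection{Choice of the phase}\label{sec_phase}
Let $(M_0,g')$ be simple and let $y\in\p M_0$. The polar normal coordinates
$x'=\exp_y(r\theta)$, $\theta\in S_yM_0$, are defined and smooth on all of
$\inte M_0$. In them the volume measure is $J\,dr\,d\theta$ with $J$ smooth and
positive, and we have $\nabla r=\p_r$, $|\nabla r|=1$ and
$\Delta_{g'}r=\p_rJ/J$. Also, every simple manifold is contained in the
interior of another one of the same dimension. See \cite[Chapter 3]{PSU} for
these facts.

In the setting of Theorem~\ref{t1}, let $M_0$ be such an extension of $M$, and
put
\[
\psi=r,\qquad x'=x,\qquad z=t,\qquad c=1.
\]
Condition \eqref{faces} holds since $U=V=\p M$.

In the setting of Theorem~\ref{t2}, we first remove the conformal factor. With
$\tilde g=dx_1^2+g'$ and $b=a^{(d-2)/4}$, we have
\[
ab\,(\Box_{a,g}+q_j)u
=\big(\Box_{1,\tilde g}+aq_j+b^{-1}\Delta_{\tilde g}b\big)(bu).
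\]
The four traces of $u$ determine those of $bu$ by formulas that do not involve
$q_j$. The support of the Dirichlet trace, the vanishing at $t=0$ and the sign
of $\p_\nu x_1$ are unchanged, and the new potentials differ by $aq$. So we may
assume that $a=1$. By compactness, there is $\delta>0$ such that
$\{\p_\nu x_1\geq-\delta\}\subset\inte U$ and
$\{\p_\nu x_1\leq\delta\}\subset\inte V$. Writing $x=(x_1,x')$, we put
\[
\psi=\frac{\delta r-x_1}{\sqrt{1+\delta^2}},\qquad z=(t,x_1),\qquad
c=\delta^{-1}\big(\sqrt{1+\delta^2},\,-1\big).
\]
Then $|\nabla\psi|=1$, and \eqref{faces} holds since $|\p_\nu r|\leq1$.

In both settings, the substitution $A=J^{-1/2}B$ turns \eqref{transport} into
$(\p_r+c\cdot\p_z)B=0$. Hence
\[
A_1=J^{-1/2},\qquad A_2=J^{-1/2}(z-rc)^\alpha h(\theta)
\]
are amplitudes for every multi-index $\alpha$ and every
$h\in C^\infty(S_yM_0)$. The measure on $Q$ is $J\,dz\,dr\,d\theta$, so
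Proposition~\ref{p_identity} yields
\begin{equation}\label{moments}
\iiint q\big(z,\exp_y(r\theta)\big)\,(z-rc)^\alpha h(\theta)
\,dz\,dr\,d\theta=0,\qquad y\in\p M_0.
\end{equation}

\subsection{Reduction to the geodesic ray transform}
The following classical theorem goes back to Mukhometov \cite{Mu}. For
non-smooth functions see \cite[Theorem 3]{SU}; the form stated here is
\cite[Lemma 5.1]{DKS} with zero attenuation.

\begin{thm}\label{ray}
Let $M_0$ be a simple manifold of dimension at least two, and let
$f\in L^\infty(M_0)$. If
$\iint f(\exp_y(r\theta))\,h(\theta)\,dr\,d\theta=0$ for all $y\in\p M_0$ and
$h\in C^\infty(S_yM_0)$, the integral being taken over $M_0$, then $f=0$.
\end{thm}

Suppose that $q\neq0$. As $q$ is bounded and compactly supported, the
Weierstrass approximation theorem shows that its moments
\[
m_\alpha(x')=\int z^\alpha q(z,x')\,dz
\]
are not all zero in $L^\infty(M_0)$. Choose $\alpha$ with $m_\alpha\neq0$ and
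$|\alpha|$ minimal. The polynomial $(z-rc)^\alpha-z^\alpha$ has only terms of
degree less than $|\alpha|$ in $z$, so it contributes nothing to
\eqref{moments}. Therefore
\[
\iint m_\alpha\big(\exp_y(r\theta)\big)\,h(\theta)\,dr\,d\theta=0
\]
for all $y$ and $h$. Theorem~\ref{ray} gives $m_\alpha=0$, a contradiction.
Thus $q_1=q_2$, and Theorems~\ref{t1} and~\ref{t2} are proved.\qed

\end{document}
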